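# On Reducing Foliations by Nash Blowups

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $V$ be an irreducible complex algebraic variety and let $\mathcal F$ be a singular foliation on $V$. Replace each point of $V$ by the limits of the tangent spaces to nearby leaves, normalize, and repeat. This process involves no choices, and Nash's question for $\mathcal F$ asks whether it reduces the singularities of the foliation. This paper answers the question for foliations of every positive dimension and codimension. On a surface the process always succeeds. On varieties of any higher dimension it can fail, whatever the dimension of the leaves.

## 1. Nash's Question for a Foliation

A foliation of rank $r$ is an $r$-dimensional $\mathbb C(V)$-subspace of the derivations of $\mathbb C(V)$ which is closed under brackets. Choose a basis $\partial_1,\dots,\partial_r$, and let $\mathcal J$ be the sheaf of fractional ideals generated by the determinants
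$$\det(\partial_i f_j),\qquad f_1,\dots,f_r\in\mathcal O_V .$$
The blowup of $\mathcal J$ is the *Nash blowup*, or *Gauss blowup*, along $\mathcal F$. It was used on manifolds by Sertöz [14]; I use the algebraic form given by Moody [11]. Let $V_0$ be the normalization of $V$, and let $V_{k+1}$ be the normalized Gauss blowup of $V_k$.

When $r=\dim V$ this is the usual sequence of normalized Nash blowups. Spivakovsky [15], following González-Sprinberg [3] and Hironaka [4], proved that it resolves surfaces. Castillo, Duarte, Leyton-Álvarez and Liendo [2] showed that it can fail in dimension four and higher. Our concern is the range $0<r<\dim V$, where I know of no earlier termination theorem.

In this range singularities cannot be removed, only simplified. A singular point of a foliation on a smooth surface is *reduced* if the linear part of a generating vector field has either two nonzero eigenvalues with ratio outside $\mathbb Q_{>0}$, or exactly one nonzero eigenvalue. In the second case it is a *saddle-node*. Seidenberg [13] proved that finitely many point blowups make all singularities reduced.

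In higher dimension the weakest of the usual goals is that $\mathcal F$ be *log canonical*. This means that $K_{\mathcal F}$ is $\mathbb Q$-Cartier, that invariant divisors over the variety have discrepancy at least $0$, and that the others have discrepancy at least $-1$. For a singular point of a rank one foliation on a smooth variety, it says that the linear part is not nilpotent [9].

## 2. A toy case

Two examples show what the theorem for surfaces has to say.

**Toy Theorem.** Let $V=\mathbb C^2$.

(i) For $ax\partial_x+by\partial_y$ with $ab\ne0$, every $V_k$ is smooth, and the singularities are reduced for large $k$.

(ii) For $x^2\partial_x+y\partial_y$, the surface $V_k$ is singular for every $k\geq1$.

*Proof.* In (i) we have $\mathcal J=(x,y)$. If $a=b$ the blowup removes the singularity. Otherwise it produces two linear singularities, with eigenvalues $(a,b-a)$ and $(a-b,b)$, and Euclid's algorithm applies.

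In (ii) we have $\mathcal J=(x^2,y)$. One chart is the singular surface $yu=x^2$. In the other, $y=x^2y_1$ and the field is $x^2\partial_x+(1-2x)y_1\partial_{y_1}$. At the origin $\mathcal J=(x^2,y_1)$, so the calculation repeats. ∎

So quotient singularities must be allowed when there are saddle-nodes. Nothing worse is needed.

**Main Theorem.**

(i) Let $\mathcal F$ be a foliation by curves on a surface $V$. For all large $k$, each point of $V_k$ is formally a cyclic quotient of $(\mathbb C^2,0)$, and the foliation on this cover is nonsingular or reduced.

(ii) In the same situation, $V_k$ is smooth for all large $k$ if and only if $\mathcal F$ has no saddle-node on any resolution of $V$.

(iii) For every $n\ge3$ and $0<r<n$ there is a foliation of rank $r$ on $\mathbb C^n$ which is not log canonical on any $V_k$ with $k\geq1$.

Section 3 shows that, near the points which stay singular, the $V_k$ eventually dominate Seidenberg's surface. This does not finish the proof. Gauss blowups also extract curves which Seidenberg's process does not need, and new bad points arise where those curves meet. Sections 4 to 6 control these curves. We represent them as discs over a field of Laurent series, and show that a new disc either has the position of an old one or has smaller degree. Parts (i) and (ii) are proved in section 7, and part (iii) in section 8.

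## 3. Chains of Germs

A *germ* will mean a two-dimensional normal excellent local $\mathbb C$-algebra $(R,\mathfrak m)$ with residue field $\mathbb C$, together with a nonzero $\mathbb C$-derivation $\partial$ of its fraction field such that
$$\mathcal J(R)=R\cdot\partial R$$
is finitely generated. We identify $\partial$ with its nonzero multiples. By Nakayama's lemma, $\mathcal J(R)$ is generated by the derivatives of any set of generators of $\mathfrak m$.

The *successors* of $R$ are the local rings at the closed points over $\mathfrak m$ of the normalized blowup of $\mathcal J(R)$. Since $R$ is excellent, their formation commutes with completion. Thus formally isomorphic germs have formally isomorphic successors.

Call a germ *nonsingular* if $\mathcal J(R)$ is principal. The word *regular* will refer only to the ring.

**1. Lemma.** A germ is nonsingular if and only if it is formally $(\mathbb C[[h,z]],\partial_z)$.

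*Proof.* If $\mathcal J(R)$ is principal, it is generated by $\partial z$ for some $z\in\mathfrak m$. Then $D=(\partial z)^{-1}\partial$ preserves $R$ and $Dz=1$. Zariski's lemma [7] gives $\widehat R=A[[z]]$ with $A=\ker D$. Normality forces $A=\mathbb C[[h]]$. The converse is clear. ∎

A fractional ideal on a normal surface is principal outside a finite set, so each germ has only finitely many singular successors. A *chain* is an infinite sequence $R_0\subset R_1\subset\cdots$ of singular germs, each a successor of the one before.

The next result is the analogue for foliations of Hironaka's theorem in [4]. A *divisorial* valuation is the order of vanishing along a curve on a normal birational model.

**2. Proposition.** No divisorial valuation dominates all the rings of a chain.

*Proof.* Suppose $w$ does. Its residue field is a function field in one variable over $\mathbb C$. Put $R=\bigcup R_k$.

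The valuation ring $\mathcal O_w$ is essentially of finite type over $R_0$, so $w(\partial f)$ is bounded below on it. Choose $g\in R$ with $w(\partial g)$ least, and subtract a constant so that $w(g)>0$. For large $k$, the element $\partial g$ has least value in the principal module $\mathcal J(R_k)R_{k+1}$, so it generates this module. Hence $D=(\partial g)^{-1}\partial$ preserves $R$, and $Dg=1$.

The derivation $D$ extends continuously to the $w$-adic completion $F$ of the fraction field. For $f\in R$ put
$$\pi(f)=\sum_{i\ge0}\frac{(-g)^i}{i!}D^if\ \in\ \widehat{\mathcal O}_w .$$
Then $D\pi(f)=0$, and
$$f=\sum_{i\geq 0}\frac{g^i}{i!}\,\pi(D^if).\tag{1}$$
We cannot have $R\subset\mathbb C[[g]]$, because the residue field of $w$ is not $\mathbb C$. So there is $f_0\in R$ with $w(f_0)>0$ and $\pi(f_0)\neq0$.

Thus the closed subfield $\ker D\subset F$ contains a nonzero element of positive value. If it also contained an element with transcendental residue, then $F$ would be finite over it, and $D$ would vanish. Therefore $\ker D=\mathbb C((h))$ for some $h$.

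By (1), $R$ lies in the image $Q$ of the power series ring $\mathbb C[[h,g]]$ in $\widehat{\mathcal O}_w$. This complete local domain has dimension two. Otherwise its normalization would be a power series ring in one variable, and $w$ would again have residue field $\mathbb C$.

The ideal $(f_0,g)Q=(\pi(f_0),g)Q$ is primary to the maximal ideal. So for large $k$ the map $\widehat R_k\to Q$ is finite. It is injective, since $\widehat R_k$ is a domain of dimension two. By lying over, the maximal ideal of $R_k$ generates an ideal of finite colength in $\widehat R_{k+1}$. Zariski's Main Theorem gives $R_{k+1}=R_k$. Then $\mathcal J(R_k)$ is principal, a contradiction. ∎

**3. Corollary.** Let $(R_k)$ be a chain, and let $Y\to\operatorname{Spec}R_0$ be proper and birational with $Y$ normal. Then $R_k$ dominates a local ring of $Y$ for all large $k$.

*Proof.* If the rational map from $\operatorname{Spec}R_k$ to $Y$ is not a morphism, then one of the finitely many exceptional curves of $Y$ has a valuation which dominates $R_k$. ∎

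## 4. The Set $U(S)$

Put $K=\mathbb C((h))$. Let $\overline K$ be the field of Puiseux series, with valuation $v$ normalized by $v(h)=1$. Fix
$$\varphi\in h\mathbb C[[h]],\qquad \lambda=\varphi'(0),\qquad\text{with }\lambda=0\text{ or }\lambda\notin\mathbb Q .$$
Let $\delta=\varphi\,d/dh$, which acts on $\overline K$, and consider the derivation
$$\partial=z\,\partial_z+\delta$$
of $\overline K(z)$. The condition on $\lambda$ will be used in the form
$$j+e\lambda\neq0\quad\text{for all } j,e\in\mathbb Q\text{ with }j\neq0.\tag{2}$$

A *model* is a normal projective $\mathbb C[[h]]$-scheme with function field $K(z)$. A *standard germ* is the local ring $S$ at a closed point of a model, with the derivation $\partial$, such that $h^Nz\in S$ for some $N$. Successors of standard germs are standard.

**4. Proposition.** Let $O$ be a germ with regular ring which is nonsingular or reduced. Let $R$ be a germ with the same fraction field and derivation, which dominates $O$ and is essentially of finite type over it. Then $R$ is formally isomorphic to a standard germ. If $O$ is nonsingular, one may take $\varphi=0$.

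*Proof.* First take $R=O$. In the nonsingular case use Lemma 1 and multiply $\partial_z$ by $z$. In the reduced case use the formal Poincaré–Dulac normal form [5]. There are three possibilities.

If the eigenvalue ratio is not rational, the normal form is a multiple of $z\partial_z+\lambda h\partial_h$.

For a saddle-node it is $b(h)z\partial_z+a(h)\partial_h$, with $b(0)\ne0$ and $h^2\mid a$. Divide by $b$.

If the ratio is negative rational, it is $a(h)x\partial_x+b(h)y\partial_y$. Here $h=x^py^q$, with $p,q$ positive and coprime, is killed by the linear part. Choose a Laurent monomial $z$ so that $h,z$ is a basis of the group of Laurent monomials in $x,y$. The field multiplies $z$ by a unit of $\mathbb C[[h]]$, and we divide by that unit. The required germ is $\mathbb C[[h]][x,y]/(x^py^q-h)$, localized at the origin.

A general $R\ne O$ is a local ring on the normalized blowup of an ideal of finite colength in $O$. Transport that ideal to the standard germ just found. ∎

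For $a\in\overline K$ and $\rho\in\mathbb Q$, the closed disc $B=B(a,\rho)=\{z:v(z-a)\geq\rho\}$ defines a valuation
$$w_B\Big(\sum c_i(z-a)^i\Big)=\min_i\,\big(v(c_i)+i\rho\big).$$
The restrictions of the $w_B$ to $K(z)$ are, up to scale, exactly the valuations of curves in special fibres of models. Two discs give the same restriction exactly when they are conjugate over $K$. This dictionary is classical; see [1], [8].

Let $U(S)$ be the set of discs $B$ for which $w_B$ dominates $S$. Since $S$ is normal,
$$S=\{f\in K(z): w_B(f)\geq0\text{ for all }B\in U(S)\}.\tag{3}$$

**5. Proposition.** There are an open disc $\Delta=\{v(z-a)>\rho_0\}$, with $\rho_0\in\mathbb Q$, and finitely many disjoint closed discs in $\Delta$, called *holes*, such that $U(S)$ is the union of the conjugates of
$$U^\circ=\{B\subset\Delta: B\text{ lies in no hole}\}.$$
The sets $U^\circ$ and $\Delta$ have the same stabilizer in the Galois group.

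*Proof.* The closed discs, ordered by inclusion, form a tree. The curves in the special fibre of a model give a finite Galois-stable set of discs, its vertices.

After a finite extension of $K$, the normalized base change of our model is dominated by a semistable model. For a semistable model, the discs centered at one closed point form a connected component of the complement of the vertices [1]. By Zariski's connectedness theorem the same holds for the normalized base change. The points of the base change above our given point are conjugate.

Finally, the components in question are bounded, because $h^Nz\in S$. A bounded component has the stated form and is determined by its open disc. ∎

The *boundary discs* of $S$ are the holes, the disc $\overline\Delta=B(a,\rho_0)$, and their conjugates. A disc is *extracted from* $S$ if it corresponds to an exceptional curve of the normalized blowup of $\mathcal J(S)$.

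If $S'$ is a successor of $S$, then $U(S')\subset U(S)$. The description by components therefore shows that every boundary disc of $S'$ is either a boundary disc of $S$ or extracted from $S$.

Call $S$ *centered* if $0\in\Delta$. In that case $U(S)=U^\circ$, and the set of holes is Galois-stable. Call a disc *central* if it contains $0$. All points of a noncentral disc have the same valuation, which is the *position* of the disc. The *degree* of a disc is the least degree over $K$ of one of its points.

## 5. Calculation of Generators for $\mathcal J$

In this section and the next, $S$ is a centered standard germ.

Consider a noncentral hole $B(\alpha,\rho)$, and truncate $\alpha$ so that all its exponents are less than $\rho$. Then the degree $m$ of $\alpha$ is the degree of the hole, and each conjugate hole contains exactly one conjugate of $\alpha$.

Let $\beta_1<\dots<\beta_s$ be the characteristic exponents of $\alpha$. These are the exponents at which the common denominator increases, through values $1=m_0<m_1<\dots<m_s=m$. Put $l_i=m_i/m_{i-1}$.

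For $i<s$, let $\alpha_i$ be the sum of the terms of $\alpha$ with exponent below $\beta_{i+1}$, and put $\alpha_s=\alpha$. The minimal polynomial $P_i$ of $\alpha_i$ has degree $m_i$. These are MacLane's key polynomials [8].

The *special functions* of this hole are
$$M=c\,P_0^{j_0}\cdots P_{s-1}^{j_{s-1}}P_s^{-b},\qquad c\in K^*,\quad 0\le j_i<l_{i+1},\quad b\geq1.\tag{4}$$
Those with $c=1$ form a $K$-basis for the proper fractions whose denominator is a power of $P_s$. We make this construction once for each conjugacy class of noncentral holes. We also call the Laurent monomials $cz^j$ special.

**6. Lemma.** At the hole $B(\alpha,\rho)$, the value of a sum of functions (4) with distinct exponent vectors is the least of their values.

*Proof.* Up to a factor whose residue is $1$, the function (4) equals
$$c\,P_0(\alpha)^{j_0}\cdots P_{s-1}(\alpha)^{j_{s-1}}\,P_s'(\alpha)^{-b}\,(z-\alpha)^{-b}$$
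at this disc. Terms with different $b$ therefore cannot cancel.

For fixed $b$, note that $v(P_{i-1}(\alpha))$ is $\beta_i$ plus a sum of earlier characteristic exponents. So it lies in $\frac1{m_i}\mathbb Z$ and has order $l_i$ modulo $\frac1{m_{i-1}}\mathbb Z$. Different vectors $(j_0,\dots,j_{s-1})$ thus give values which differ modulo $\mathbb Z=v(K^*)$. ∎

**7. Proposition.** The module $\mathcal J(S)$ is generated by the $\partial M$, where $M$ runs over the special functions belonging to $S$. If such an $M$ has the form (4), then $M(0)\in\mathbb C[[h]]$.

*Proof.* Take $0$ as the center of the central hole, if there is one. Let $P\in K[z]$ be the monic polynomial whose roots are the centers of all the holes, and put $A=S\cap K[z,1/P]$.

We first show that $S$ is a localization of $A$. Let $G$ be a monic irreducible factor of the denominator of some $f\in S$. By (3), its roots lie outside $\Delta$ or inside holes. In the first case $G/G(0)$ has value zero on $U(S)$.

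In the second case the roots are equally distributed among the $m$ conjugates of one hole. If $P_*$ is the minimal polynomial of its center, then $G^m/P_*^{\deg G}$ is a product of factors $(z-a)/(z-a')$, with $a$ and $a'$ in the same hole. It too has value zero on $U(S)$. In both cases we obtain an element of $A$ which is a unit of $S$. Multiplying $f$ by powers of these units puts it in $A$.

It remains to show that each element of $A$ is a sum of special functions lying in $S$. Expand any $f\in K[z,1/P]$ in partial fractions over $\overline K$. Attach each term $cz^j$, with $j\geq0$, to $\overline\Delta$. Attach each term $c(z-a)^{-j}$ to the hole with center $a$. Let $\mu$ be the least value of a term at its own disc.

A polar term has strictly larger value at every other boundary disc than at its own. A polynomial term has at least as large a value at the holes as at $\overline\Delta$. If a polynomial term attains $\mu$, it follows that $w_{\overline\Delta}(f)=\mu$. Otherwise $w_B(f)=\mu$ for any hole $B$ with a term attaining $\mu$. In either case:

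$(*)$ $\ \mu$ is the value of $f$ at a boundary disc to which one of its terms is attached, and every term has value at least $\mu$ throughout $U(S)$.

Now let $f\in A$. By continuity in the radius, $f$ has nonnegative value at the boundary discs, so $\mu\geq0$. Hence its terms $cz^j$, with $j$ of either sign, belong to $S$.

Collect the terms attached to one conjugacy class of noncentral holes. Their sum lies in $K(z)$ and has nonnegative value at those holes. Write it as a sum of functions (4). By Lemma 6, each summand $M$ has nonnegative value at those holes. Applying $(*)$ to $M$ gives $M\in S$.

For any $M\in S$ of the form (4), each partial fraction $c(z-a)^{-j}$ satisfies $v(c)\geq j\rho>jv(a)$. This gives the last assertion. ∎

## 6. Study of the Zeros of $\partial M$

The following count is of the kind used for polar curves by Kuo and Lu [6] and by Merle [10]. Zeros are counted with multiplicity.

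**8. Lemma.** Let $M$ have the form (4), for a hole of degree $m$ and position $t$.

(i) Every zero or pole of $\partial M$ in $\overline K$ has degree at most $m$ and valuation at least $t$.

(ii) In the open disc $v(z)>t$, the function $\partial M$ has no pole. If $M(0)=0$, it has no zero there except $0$. If $M(0)\neq0$, it has at most $m$ zeros there.

*Proof.* Write $M=c\prod(z-a)^{n_a}$, and put $n=\sum n_a$, which is negative. Then
$$\Lambda=\frac{\partial M}{M}=\Big(n+\frac{\delta c}{c}\Big)+\sum_{a\neq0}n_a\frac{a-\delta a}{z-a}.\tag{5}$$
The nonzero roots $a$ have valuation $t$ and degree at most $m$. So it suffices to study the zeros of $\Lambda$.

For nonzero $e\in\overline K$, the element $\delta e/e$ has nonnegative valuation and residue $\lambda v(e)$. By (2), the constant term of (5) is a unit. Also $(a-\delta a)/a$ has the nonzero residue $1-\lambda t$.

If $t\in\mathbb Z$, put $i_0=0$ and $\beta_0=t$. Otherwise $t=\beta_1$ and $\alpha_0=0$, and we put $i_0=1$. For $i_0\le i\le s$ let
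$$D_i=\{z: v(z-\alpha)>\beta_i\}.$$
This open disc has $m_i$ conjugates. It contains $m_k/m_i$ roots of $P_k$ when $k\geq i$, and none when $k<i$. The sum of the $n_a$ over $D_i$ is therefore
$$N_i=\sum_{k=i}^{s-1}j_k\frac{m_k}{m_i}-b\frac m{m_i}\ \le\ \Big(\frac m{m_i}-1\Big)-\frac m{m_i}<0 .$$

At $B(\alpha,\sigma)$, with $\sigma$ slightly greater than $\beta_i$, the dominant part of (5) is $N_i(1-\lambda t)\alpha/(z-\alpha)$. Its value $t-\sigma$ has slope $-1$ in $\sigma$. Thus $\Lambda$ has exactly one more pole than it has zeros in $D_i$.

The poles of $\Lambda$ are simple. In $D_s$ there is one pole, hence no zero.

For $i>i_0$, remove from $D_{i-1}$ the $l_i$ conjugates of $D_i$ which it contains. The only possible pole in the remainder is $\alpha_{i-1}$, so the remainder contains at most $l_i$ zeros. Together with their conjugates, these zeros form a Galois-stable set of at most $m_{i-1}l_i\le m$ elements.

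Outside the conjugates of $D_{i_0}$ there are no poles, and $\Lambda(\infty)\neq0$. So this region contains exactly $m_{i_0}\le m$ zeros, again a Galois-stable set. This proves the degree bound, and also the bound on the number of zeros with $v(z)>t$.

Where $v(z)<t$, the constant term of (5) dominates, so there is no zero.

Where $v(z)>t$, formula (5) gives $v(\Lambda(z)-\Lambda(0))>0$. If $M=c'z^j+\cdots$ with $j>0$, then $\Lambda(0)=j+\delta c'/c'$ is a unit by (2). In that case $\Lambda$ has no zero in this disc. ∎

**9. Theorem.** Let $B$ be a noncentral disc extracted from $S$. Then $S$ has a noncentral hole, of degree $m$ and position $t$ say, such that $\deg B\le m$ and either $\deg B<m$ or $B$ has position $t$.

*Proof.* Choose finitely many generators $\partial M$ of $\mathcal J(S)$ from Proposition 7. Since $B$ is extracted, two generators of least $w_B$-value have a ratio with transcendental residue.

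A rational function with no zero or pole in $B$ is a constant of $\overline K$ times a function with residue $1$. So some generator $\partial M$ of least value has a zero or pole in $B$. Since $B$ is noncentral, $M$ is not a Laurent monomial. It therefore has the form (4), for a hole of some degree $m$ and position $t$. Lemma 8 gives $\deg B\le m$.

Suppose that $B$ does not have position $t$. By Lemma 8, $B$ lies in the open disc $v(z)>t$ and contains a zero of $\partial M$. Moreover $M(0)\ne0$, and $\partial M$ has $e\le m$ zeros and no poles in that open disc. It therefore takes each of its values there exactly $e$ times.

Now $\varphi=\partial h$ belongs to $\mathcal J(S)$, and $\partial M$ has least value in $\mathcal J(S)$. Also $M(0)\in\mathbb C[[h]]$. Hence
$$v\big((\partial M)(0)\big)=v\big(\delta(M(0))\big)\ \geq\ v(\varphi)\ \geq\ w_B(\partial M).$$
Since $\partial M$ has a zero in $B$, it maps $B$ onto the disc $\{v\geq w_B(\partial M)\}$. So $B$ contains a solution of
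$$(\partial M)(z)=(\partial M)(0).$$
This solution is not $0$. The nonzero solutions with $v(z)>t$ form a Galois-stable set of at most $e-1$ elements. Therefore $\deg B\le m-1$. ∎

## 7. The Main Theorem for Surfaces

Suppose a centered standard germ $S$ has no noncentral hole. Then it has at most one hole, $B(0,\rho_1)$; put $\rho_1=\infty$ if it has none. By (3), $S$ is the local ring at a torus-fixed point, and $\widehat S=\mathbb C[[\Sigma]]$ with
$$\Sigma=\{h^ez^j: e+j\rho\geq0\text{ for }\rho_0<\rho<\rho_1\}.$$
Any germ formally isomorphic to one of these will be called *toric*. We have
$$\partial(h^ez^j)=(j+e\varphi/h)\,h^ez^j.\tag{6}$$
So $\mathcal J(S)$ is a monomial ideal, and by (2) it contains every monomial of $\Sigma$ with $j\ne0$.

Its normalized blowup is a toric surface on which $\partial$ is regular. At a point of the open orbit of an exceptional curve, some monomial with $j\neq0$ is a unit, so (6) shows that the germ is nonsingular. Thus every singular successor of a toric germ is toric.

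**10. Lemma.** A chain of centered standard germs contains a toric germ.

*Proof.* Let $(S_k)$ be a counterexample. Let $d_k$ be the largest degree of a noncentral hole of $S_k$, and let $T_k$ be the finite nonempty set of positions of the noncentral holes of that degree.

By Theorem 9 we have $d_{k+1}\le d_k$, and $T_{k+1}\subset T_k$ when equality holds. So some $t$ belongs to $T_k$ for all large $k$. For these $k$, the disc $B(0,t)$ lies in the open disc of $S_k$ and properly contains a hole. It therefore belongs to $U(S_k)$. This contradicts Proposition 2. ∎

**11. Proposition.** Every chain of standard germs contains a toric germ.

*Proof.* By Lemma 10 we may assume that some member $S$ is not centered. Its open disc consists of points of a single valuation $t$, with a common leading coefficient. Let $l$ be the denominator of $t$, and put $u=z^l/h^{lt}$. Then $w_B(u-c)>0$ on $U(S)$, for some $c\in\mathbb C^*$.

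So $S$ dominates the point $u=c$ on the toric curve corresponding to $B(0,t)$. That germ is nonsingular by (6). By Proposition 4, after discarding finitely many members of the chain, we may assume $\varphi=0$.

The foliation is now that of $\partial_z$. We may therefore replace $z$ by $z-a$ for any $a\in K$, which does not change the degrees of discs.

We may also extend $K$, in the following way. Suppose the open disc $\Delta$ of a standard germ $S$ has $l$ conjugates. Take a point of $\Delta$ and keep its terms of exponent at most $\rho_0$. This gives $\gamma\in\Delta$ of degree $l$, and every point of $\Delta$ generates a field containing $K'=K(\gamma)=\mathbb C((h^{1/l}))$.

The normalization of $S$ in $K'(z)$ has degree $l$ over $S$. It has $l$ maximal ideals, one for each conjugate of $\Delta$. So each of its completed local rings equals $\widehat S$. After translation by $\gamma$, we obtain a centered standard germ over $K'$ which is formally isomorphic to $S$. The degrees of its holes are those of $S$ divided by $l$. Call this operation *recentering*.

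We may thus assume that $S_0$ is centered. Argue by induction on the least integer $m\geq1$ which bounds the degrees of its holes. Choose the open discs $\Delta_k$ of the $S_k$ to be nested.

Suppose first that every $\Delta_k$ meets $K$. The sets $\Delta_k\cap K$ are nested balls in a complete discretely valued field, so they have a common point. Translate this point to $0$ and apply Lemma 10.

Otherwise let $\Delta_k$ be the first disc which misses $K$. It has $l\geq2$ conjugates. Translate so that $0\in\Delta_{k-1}$. Then $S_0,\dots,S_{k-1}$ are centered, and Theorem 9 shows that every boundary disc of $S_k$ has degree at most $m$.

If $m>1$, recentering $S_k$ gives a bound $\max(1,\lfloor m/l\rfloor)<m$, and induction applies.

If $m=1$, then $S_k$ has no holes, and $\overline\Delta_k=B(a,\rho)$ for some $a\in K$. So $l$ is the denominator of $\rho$, and $h^\rho\in K'$. The recentered germ has completion $\mathbb C[[h^{1/l},(z-\gamma)/h^\rho]]$ and is nonsingular. This cannot happen in a chain. ∎

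**12. Theorem.** Parts (i) and (ii) of the Main Theorem hold.

*Proof.* Resolve $V_0$ and apply Seidenberg's theorem, obtaining a smooth surface $Y$ on which all singularities are reduced. By Corollary 3 and Proposition 4, any chain starting on $V_0$ is eventually formally isomorphic to a chain of standard germs. By Proposition 11 it contains a toric germ.

The singular nontoric germs on the $V_k$ therefore form a finitely branching forest with finitely many roots and no infinite path. By König's lemma this forest is finite. So every singular germ on $V_k$ is toric when $k$ is large.

A toric germ is a cyclic quotient of a plane with coordinates $x,y$, and $h=x^py^q$ with $p>0$ and $q\geq0$. The exponent $q$ is zero exactly when $\rho_1=\infty$. Formula (6), applied with rational exponents, shows that the lift of $\partial$ has a nonzero linear part $\mu_1x\partial_x+\mu_2y\partial_y$ with $p\mu_1+q\mu_2=\lambda$.

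If $\lambda\notin\mathbb Q$, then $\mu_1,\mu_2$ are independent over $\mathbb Q$. If $\lambda=0$ and $q>0$, their ratio is negative. If $\lambda=q=0$, the lifted foliation is a saddle-node when $\varphi\neq0$, and is nonsingular when $\varphi=0$. This proves (i).

For (ii), assume first that no resolution carries a saddle-node. A singular toric germ with regular ring then has $\mathcal J=\mathfrak m$, so its successors have regular rings. By König's lemma it suffices to exclude a chain of toric germs none of whose rings is regular.

Such a chain gives nested intervals $(\rho_0,\rho_1)$. By Proposition 2, no rational number lies in all of them. So either they shrink to a real number $\rho$, or $\rho_1=\infty$ throughout and $\rho_0\to\infty$.

In the first case, choose an integer $e$ with $0<e+\rho\le1$. Eventually both $h^ez$ and $h^{2-e}z^{-1}$ belong to $\Sigma$, and hence to $\mathcal J$. Then $h^2\in\mathcal J^2$, so the integral closure of $\mathcal J$ is $\mathfrak m$. From this point on the chain consists of normalized blowups of maximal ideals. By Zariski's resolution theorem [16], it reaches a regular ring.

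In the second case, if $\lambda\notin\mathbb Q$ then $\mathcal J=\mathfrak m$ and the same theorem applies. If $\lambda=0$ then $\varphi=0$, since otherwise the toric chart with coordinates $h$ and $z/h^N$, for large $N$, carries a saddle-node. No $\rho_0$ in the chain is an integer, since no ring is regular. Put $n=\lfloor\rho_0\rfloor$.

The ideal $\mathcal J$ contains $z/h^n$, and is generated by the $h^ez^j\in\Sigma$ with $j\geq1$. These satisfy $e+j(n+1)\geq1$, so
$$\frac{h^ez^j}{z/h^n}=h^{e+j(n+1)-1}\Big(\frac z{h^{n+1}}\Big)^{j-1}\in\mathbb C[h,z/h^{n+1}].$$
The next value of $\rho_0$ is therefore at most $n+1$. As it is not an integer, it is less than $n+1$. This contradicts $\rho_0\to\infty$.

Conversely, suppose that $V_k$ is smooth for all large $k$, and that some resolution carries a saddle-node. The point blowup of a saddle-node contains a saddle-node. Point blowups of nonsingular points and of other reduced points give only reduced points which are not saddle-nodes. Passing to a common resolution, we see that $V_k$ carries a saddle-node for large $k$.

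There $\mathcal J=(z,h^N)$ formally, with $N\geq2$. So $V_{k+1}$ has the singular point $zu=h^N$, a contradiction. ∎

**13. Corollary.** Let $f$ be a nonconstant rational function on a surface $V$, and let $\mathcal F$ be the foliation by its level curves. For all large $k$, the surface $V_k$ is smooth, $f:V_k\to\mathbb P^1$ is a morphism, and every fibre has normal crossing support.

*Proof.* A saddle-node $z\partial_z+\delta$ has no nonconstant first integral in $K((z))$. Indeed, by (2), $\delta c=-jc$ has no nonzero solution in $K$ when $j\neq0$, and it has only constant solutions when $j=0$.

So $V_k$ is smooth with reduced singularities for large $k$. Through each of its points there pass at most two invariant branches, and they are smooth and transverse. In particular $f$ has no point of indeterminacy. ∎

## 8. The Question in Higher Dimension

The first example below belongs to the family of Sanz and Sancho, which was introduced as an obstruction to resolution by blowups with smooth centers; see [12]. We only have to observe that the Gauss blowup also reproduces it.

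**14. Proposition.** For $x^2\partial_x+xz\partial_y+y\partial_z$ on $\mathbb C^3$, every $V_k$ has a smooth point at which the foliation is singular with nilpotent linear part.

*Proof.* Put
$$\partial_{a,b}=x^2\partial_x+x(z-ay)\partial_y+(y-bxz)\partial_z .$$
For every $a,b$ we have $\mathcal J=(x^2,xz,y)$. The chart where $x^2$ generates this ideal is affine space, with coordinates $x$, $y_1=z/x$ and $z_1=y/x^2$. There
$$\partial_{a,b}\,y_1=x\big(z_1-(b+1)y_1\big),\qquad \partial_{a,b}\,z_1=y_1-(a+2)xz_1 .$$
So the field in this chart is $\partial_{b+1,a+2}$. ∎

**15. Proposition.** Let $\mathcal F$ be the foliation of $\mathbb C^3$ by the level surfaces of $H=xy(x+y)z$. Then $K_{\mathcal F}$ is not $\mathbb Q$-Cartier on any $V_k$ with $k\geq1$.

*Proof.* Put $f=xy(x+y)$, $u_k=z/f^k$ and $\mathfrak n=(x,y)\subset\mathbb C[x,y]$. We claim that $V_k$ has an affine open set with coordinate ring
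$$A_k=\bigoplus_{i\geq0}\mathfrak n^{2ki}u_k^i .$$
This is clear for $k=0$. A basis of the foliation is
$$\partial_1=\partial_x-\frac{f_x}{f}\,z\partial_z,\qquad \partial_2=\partial_y-\frac{f_y}{f}\,z\partial_z .$$
The determinant formed from $x$ and $y$ is $1$. The corresponding chart of the Gauss blowup has ring $A_k[\partial_1A_k,\partial_2A_k]$.

The ring $A_k$ is generated over $\mathbb C[x,y]$ by the $gu_k$, where $g$ is a form of degree $2k$. We have $gu_k=fg\,u_{k+1}$, and
$$\partial_1(gu_k)=\big(fg_x-(k+1)f_xg\big)u_{k+1},\qquad \partial_2(gu_k)=\big(fg_y-(k+1)f_yg\big)u_{k+1}.$$

The forms in parentheses have degree $2k+2$. As $g$ varies, they have no common zero on $\mathbb P^1$. To see this at a given point, choose $g$ nonzero there. If $f$ vanishes at the point, use that its roots are simple. If not, note that $x$ times the first form plus $y$ times the second is $-(k+3)fg$.

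These forms therefore generate an ideal with integral closure $\mathfrak n^{2k+2}$. Hence the normalization of the chart is $\operatorname{Spec}A_{k+1}$, which proves the claim.

For $k\geq1$, the variety $\operatorname{Spec}A_k$ has a resolution $W$ which is a line bundle over the blowup of the plane at the origin. One chart has coordinates $s=x$, $t=y/x$ and $w=x^{2k}u_k$. The exceptional locus is the single rational curve $C=\{s=w=0\}$, so the resolution is small. In this chart
$$H=w\,s^{k+3}\,\big(t(1+t)\big)^{k+1}.$$

The reduced divisor $D$ of $H$ has normal crossings, and $dH/H$ has no zeros as a logarithmic form. Thus $K_{\mathcal F}=K_W+D$ on $W$. The curve $C$ is the intersection of two components of $D$, and it meets the other three at $t=0,-1,\infty$. Adjunction gives
$$K_{\mathcal F}\cdot C=-2+3=1 .$$
If $K_{\mathcal F}$ were $\mathbb Q$-Cartier on $\operatorname{Spec}A_k$, this number would be zero. ∎

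**16. Theorem.** Part (iii) of the Main Theorem holds.

*Proof.* Multiply a foliated variety by $\mathbb C^a\times\mathbb C^b$, with the first factor tangent to the leaves and the second transverse to them. The ideal $\mathcal J$ is pulled back, so $V_k$ becomes $V_k\times\mathbb C^{a+b}$. A point which is not log canonical remains so.

Proposition 14 now gives every positive rank in every codimension at least two. Proposition 15 gives every rank at least two in codimension one. ∎
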